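\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\w}{\omega}
\newcommand{\F}{\mathcal F}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainth}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Lower limits and closed images of semilattices]{Lower limits and closed images\\ of complete topological semilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Banakh--Bardyla theorem on closed homomorphic images of $k$-, $s$- and $c$-complete topological semilattices. In all three cases a single formula produces a preimage of each point in the closure of the image.
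\end{abstract}
\maketitle

\section{Introduction}

A continuous map from a compact space to a Hausdorff space has closed image, and in topological algebra this often remains true when compactness is relaxed to some form of completeness. In this note we give a short proof of a theorem of this kind, due to Banakh and Bardyla \cite{BB}.

A {\em semilattice} is a commutative semigroup of idempotents, ordered by $x\le y\Leftrightarrow xy=x$. It is {\em topological} if it carries a topology (not necessarily Hausdorff) making the multiplication continuous. We write $\overline A$ for the closure of a set $A$, and $\up A$, $\dn A$ for the sets of points lying above, respectively below, some point of $A$. The set $A$ is {\em upper} if $A=\up A$ and {\em lower} if $A=\dn A$. Chains, directed sets and subsemilattices are always non-empty.

Stepp \cite{Stepp} showed that a semilattice without infinite chains has closed image under every homomorphism to a Hausdorff topological semilattice. Gutik and Repov\v s \cite{GR} characterized the linearly ordered Hausdorff topological semilattices all of whose continuous homomorphic images are closed. To go beyond these two classes, Banakh and Bardyla introduced the following notions.

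\begin{definition}
Let $X$ be a topological semilattice in which
\begin{equation}\label{eq:C}
\mbox{every chain $C$ has $\inf C$ and $\sup C$, and $\sup C\in\overline{\dn C}$.}
\end{equation}
Then $X$ is called
\begin{itemize}
\item {\em $k$-complete} if $\inf C,\sup C\in\overline C$ for all chains $C\subset X$;
\item {\em $s$-complete} if all subsemilattices $S\subset X$ have $\inf S\in\overline{\up S}$;
\item {\em $c$-complete} if every closed upper set contains the infima of its chains.
\end{itemize}
\end{definition}

\begin{definition}
A topological semilattice is called
\begin{itemize}
\item {\em well-separated} if, whenever $z<y$, some neighborhood $V$ of $y$ satisfies $z\notin\up\overline{\up\overline{\up V}}$;
\item {\em down-open} if $\dn W$ is open whenever $W$ is open.
\end{itemize}
\end{definition}

We shall prove the following result \cite[Main Theorem 1.6]{BB}. As in \cite[Theorem 7.1]{BB}, calling $Y$ well-separated or down-open includes the assumption that $Y$ is a semilattice.

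\begin{mainth}[Banakh, Bardyla]\label{main}
Suppose that $X$ is a topological semilattice, $Y$ is a Hausdorff topological semigroup, and $h:X\to Y$ is a continuous homomorphism. Then $h(X)$ is closed in $Y$ in each of the following cases:
\begin{enumerate}
\item $X$ is $k$-complete;
\item $X$ is $s$-complete and $Y$ is well-separated;
\item $X$ is $c$-complete and at least one of $X$, $Y$ is down-open.
\end{enumerate}
\end{mainth}

The proof in \cite{BB} shows that multiplication distributes over suprema of chains, uses this to prove that several order-theoretic closures respect products, builds subsemilattices from these closures, and intersects the subsemilattices by transfinite induction on cardinals. We know of no other proof of (2) and (3). Case (1) is also proved in \cite[Theorem 2.1]{BB2}, by the same induction. It was extended to separately continuous multiplication on a semilattice $Y$ by Banakh, Bardyla and Gutik \cite{BBG} when $Y$ is $\w$-Lawson, and by Osipov and Kazachenko \cite{OK} in general, using idempotent ultrafilters and transfinite induction. These arguments for (1) rely on every closed set containing the infima and suprema of its chains, which can fail in (2) and (3).

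Our proof writes down a preimage of a point $y\in\overline{h(X)}$:
\begin{equation}\label{eq:a}
a=\sup_{(V_n)}\;\inf\bigl\{\liminf x_n: x_n\in V_n\mbox{ for all }n\in\w\bigr\},
\end{equation}
where $(V_n)_{n\in\w}$ runs over the sequences of sets containing preimages of neighborhoods of $y$ and satisfying $V_{n+1}V_{n+1}\subset V_n$. The new observation is that {\em the set of lower limits in \eqref{eq:a} is already down-directed}. Hence there is no need to enlarge it to a subsemilattice, and the distributive law and the calculus of closures disappear. The transfinite induction is replaced by one application of Zorn's Lemma.

The other ingredients have been used before. Lower limits along such sequences $(V_n)$ appear in \cite[Lemma 4.2]{BB}. The argument closest to ours is that of \cite{BBG}, where $y$ is obtained as a directed supremum of least elements of closed subsemilattices. The idea of reaching a limit point by alternately adding directed infima and suprema goes back to Lawson's study of compact semilattices \cite{Lawson}.

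The theorem is proved in Section~\ref{s:proof}, after two lemmas established in Sections~\ref{s:dir} and \ref{s:key}; no result from the literature is assumed. Section~\ref{s:last}, which is not needed for the proof, shows that the separation hypotheses in (2) and (3) cannot be removed.

\section{Chains and directed sets}\label{s:dir}

A non-empty subset $D$ of a poset is {\em up-directed} ({\em down-directed}) if any two of its points have an upper (lower) bound in $D$. The next lemma is classical, see \cite[Proposition I.5.9]{Cohn}, \cite{Mark}, and \cite[Lemma 2.2]{BB3} for a topological version. It is usually proved by transfinite induction. We use a maximal monotone map instead, a device reminiscent of Pataraia's proof of the fixed point theorem for directed complete posets.

\begin{lemma}\label{l:dir}
Let $A$ be a subset of a poset $X$. If every chain in $A$ has a supremum in $X$ which belongs to $A$, then so does every up-directed set $D\subset A$. The dual statement holds for infima and down-directed sets.
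\end{lemma}

\begin{proof}
Let $I$ be the family of finite subsets of $D$, ordered by inclusion. Let $P$ be the set of monotone maps $f:I\to A$ such that each $f(K)$ lies above all points of $K$ and below all upper bounds of $D$. It is not empty: by induction on $|K|$, choose $f(K)\in D$ above the finite set $K\cup\{f(J):J\subsetneq K\}$.

In the pointwise order, the pointwise supremum of a chain in $P$ belongs to $P$. So $P$ has a maximal element $f$. For each $J\in I$ the map $K\mapsto f(K\cup J)$ belongs to $P$ and dominates $f$, hence equals $f$. Thus $f(J)=f(\emptyset)$ for all $J\in I$, and therefore $f(\emptyset)=\sup D$.
\end{proof}

A poset $X$ is {\em chain-complete} if all its chains have infima and suprema. By Lemma~\ref{l:dir}, down-directed sets in $X$ then have infima and up-directed sets have suprema. For $A\subset X$ put
\begin{align*}
A^-&=\{\inf D: D\subset A\mbox{ is down-directed}\},\\
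A^*&=\{\sup D: D\subset A^-\mbox{ is up-directed}\}.
\end{align*}
Call $A$ {\em chain-closed} if it contains the infima and suprema of its chains. For such a set Lemma~\ref{l:dir} gives $A^*=A$.

\section{The Key Lemma}\label{s:key}

This section involves no topology. For a sequence $(x_n)_{n\in\w}$ in a chain-complete semilattice put $\liminf x_n=\sup_{n\ge1}\inf_{m\ge n}x_m$. This is well defined: $\inf_{m\ge n}x_m$ is the infimum of the chain $\{x_n\cdots x_m:m\ge n\}$, and it increases with $n$.

\begin{lemma}\label{l:key}
Let $X$ be a chain-complete semilattice and $\F$ a filter of non-empty subsets of $X$ such that each $U\in\F$ contains $VV=\{uv:u,v\in V\}$ for some $V\in\F$. Then there is a point $a\in X$ with $a\in U^{**}$ for all $U\in\F$.
\end{lemma}

\begin{proof}
A {\em scale} is a sequence $\bV=(V_n)_{n\in\w}$ in $\F$ with $V_{n+1}V_{n+1}\subset V_n$ for all $n$. By idempotence, scales are decreasing. Every member of $\F$ is the initial term of a scale, and the termwise intersection $\bV\cap\bW$ of two scales is a scale. For a scale $\bV$ consider the non-empty set
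$$L(\bV)=\{\liminf x_n: x_n\in V_n\mbox{ for all }n\in\w\}.$$

If $x_n\in V_n$ for all $n$, then $x_n\cdots x_m\in V_{n-1}\subset V_0$ for $1\le n\le m$, by downward induction on $n$. Hence $L(\bV)\subset V_0^*$.

If $x_n,x_n'\in V_n$ for all $n$, then $x_n'':=x_{n+1}x'_{n+1}\in V_n$, and $\liminf x_n''$ lies below both $\liminf x_n$ and $\liminf x_n'$. Hence $L(\bV)$ is down-directed and has an infimum $b(\bV)\in(V_0^*)^-$.

Shrinking $\bV$ shrinks $L(\bV)$, so $b(\bV\cap\bW)$ lies above both $b(\bV)$ and $b(\bW)$. Thus the set $B$ of all points $b(\bV)$ is up-directed. Put $a=\sup B$. Given $U\in\F$, fix a scale $\bW$ with $W_0=U$. The points $b(\bV\cap\bW)$ belong to $(U^*)^-$ and form a cofinal subset of $B$, which is therefore up-directed with supremum $a$. So $a\in U^{**}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

The identities $uu=u$ and $uv=vu$ pass from $h(X)$ to its closure. So, if $Y$ is not a semilattice, we replace it by the semilattice $\overline{h(X)}$. As $Y$ is Hausdorff, its order $\{(u,v):uv=u\}$ is closed in $Y\times Y$.

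Fix $y\in\overline{h(X)}$, and let $\F$ be the filter generated by the non-empty sets $h^{-1}(V)$, where $V$ is a neighborhood of $y$. Multiplication is continuous and $yy=y$, so Lemma~\ref{l:key} applies to $\F$. Let $a$ be the point it provides. In particular,
\begin{equation}\label{eq:in}
\mbox{$a$ belongs to every chain-closed member of $\F$.}
\end{equation}
We show that $z:=h(a)$ equals $y$.
\smallskip

1. If $X$ is $k$-complete, its closed subsets are chain-closed. By \eqref{eq:in}, $a\in h^{-1}(\overline V)$ for every neighborhood $V$ of $y$, and so $z=y$.
\smallskip

For the other two cases we first check that $z\le y$. Otherwise, the order being closed, there are open sets $W\ni z$ and $V\ni y$ with $\up W\cap V=\emptyset$. The set $\up W=\bigcup_{w\in W}\{u\in Y:uw\in W\}$ is open. So $X\setminus h^{-1}(\up W)$ is a closed lower set, and by \eqref{eq:C} it is chain-closed. It contains $h^{-1}(V)$ but not $a$, contrary to \eqref{eq:in}. It remains to exclude $z<y$.
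\smallskip

2. Let $X$ be $s$-complete. If $D\subset A\subset X$ and $D$ is down-directed, then $\up D$ is a subsemilattice, so $\inf D=\inf\up D\in\overline{\up A}$. Hence $A^*\subset\up(A^-)\subset\up\overline{\up A}$ for every $A\subset X$. Applying this twice to $a\in (h^{-1}(V))^{**}$ and using that $h$ is continuous and monotone, we get $z\in\up\overline{\up\overline{\up V}}$ for every neighborhood $V$ of $y$. Since $Y$ is well-separated, $z<y$ is impossible.
\smallskip

3. Let $X$ be $c$-complete and suppose that $z<y$. Choose open sets $W\ni z$ and $V\ni y$ with $\dn W\cap V=\emptyset$. As $X$ or $Y$ is down-open, one of the lower sets $\dn h^{-1}(W)\subset h^{-1}(\dn W)$ is open. Its complement is a closed upper set, hence is chain-closed by $c$-completeness. This complement contains $h^{-1}(V)$ but not $a$, contrary to \eqref{eq:in}.\qed

\section{Some Comments and an Example}\label{s:last}

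The proof uses neither a separation axiom on $X$ nor the continuity of its multiplication. It does use the joint continuity of multiplication in $Y$, so it does not recover the theorem of \cite{OK}.

In cases (2) and (3) the hypothesis of being well-separated or down-open served only to exclude $h(a)<y$. The following example shows that some such hypothesis is needed.

\begin{example}\label{ex}
There is a Hausdorff topological semilattice $Y$ with a non-closed subsemilattice $X$ which is $s$-complete (and hence $c$-complete).
\end{example}

\begin{proof}
Let $Q\subset\{0,1\}^\w$ be the set of sequences with finitely many zeros. Put
$$M=\{0,1\}^\w\times[0,1],\quad G=\{0,1\}^\w\times[0,1),\quad E=Q\times\{1\},\quad T=Q\times\{2\}.$$
The set $Y=M\cup T$ is a semilattice under coordinatewise minimum, and $\pi:Y\to M$, $\pi(x,t)=(x,\min\{t,1\})$, is a homomorphism with $\pi(u)\le u$. Give $Y$ the topology generated by the two disjoint sets $T$ and $O=G\cup E$ together with the sets $\pi^{-1}(N)$, where $N$ is open in the product topology of $M$. This topology is Hausdorff, and $G=\pi^{-1}(G)$ is open. Multiplication is continuous, because $\pi$ is a homomorphism and the preimages of $T$ and $O$ under multiplication are the open sets $T\times T$ and
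$$(G\times Y)\cup(Y\times G)\cup(O\times O)\cup(O\times T)\cup(T\times O).$$
Let $y$ be the largest element of $Y$. It is not isolated, so the subsemilattice $X=Y\setminus\{y\}$ is not closed. To check that $X$ is $s$-complete, note that $\up u$ is finite for every $u\in E\cup T$.

A finite subsemilattice contains its infimum. If $S\subset X$ is an infinite subsemilattice, all its lower bounds lie in $M\setminus E$. Hence the infimum $p$ of $\pi(S)$ in $M$ is the infimum of $S$, and $p\in M\setminus E$. At such a point the sets $\pi^{-1}(N)$ form a neighborhood base. Since $p$ is in the closure of $\pi(S)$ in the product topology, $p\in\overline S$.

A chain $C\subset X$ without a largest element lies in $M$, and its supremum $p$ in $M$ is also its supremum in $X$. Every neighborhood of $p$ contains $N\cap G$ for some product-open set $N\ni p$. The set $N$ contains a point $(x,t)\in C$, and hence a point $(x,t')\in G$ with $t'\le t$. Thus $p\in\overline{\dn C}$.
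\end{proof}

By Theorem~\ref{main}(2), the semilattice $Y$ of Example~\ref{ex} is not well-separated. So the example solves Problem 6.2 of \cite{BB} and gives a negative answer to the Hausdorff version of Problem 10.2 there. The space $X$ is not regular, and we do not settle the corresponding questions of \cite{BB} for regular semilattices.

\end{document}
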